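\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\U}{\mathcal{U}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Higher homotopy groups of $K$-contact toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We split all the higher homotopy groups of a contact toric manifold of
Reeb type into homotopy groups of explicit finite suspensions read off
from the moment cone. No primes are inverted, and the splitting holds
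for every moment-angle complex.
\end{abstract}

\maketitle

\section{Introduction}

Lerman \cite{L2} expressed $\pi_1$ and $\pi_2$ of a contact toric
manifold of Reeb type in terms of its moment cone. This paper treats
all the remaining homotopy groups. Our main result is the following
(the definitions come right after the statement):

\begin{theorem}\label{thm1}
Let $B$ be a compact connected contact toric $G$-manifold of Reeb type,
$\dim B\geq 3$, whose moment cone $C$ has $N$ facets. Let $E^a$ be the
finite complexes and $m(a)$ the integers attached to $C$ by
\eqref{eqY}--\eqref{eqm}. Then $m(a)\geq 0$, and the identity component
of the loop space of $B$ splits as
$$
\Omega_0 B\simeq \bbT^{N-\dim G}\times\prod_a(\Omega\Sigma E^a)^{m(a)}.
$$
In particular, for every $k\geq 3$,
$$
\pi_k(B)\cong\bigoplus_a\pi_k(\Sigma E^a)^{\oplus m(a)},
$$
where only finitely many summands are nonzero.
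\end{theorem}

We begin with the terms from contact geometry; see \cite{L1} for
details. Let $G$ be a torus with Lie algebra $\fg$. A {\bf contact toric
$G$-manifold} is a manifold $B$ of dimension $2\dim G-1$ with an
effective action of $G$ and an invariant contact form $\alpha$. Its
{\bf moment map} $\Psi_\alpha:B\to\fg^*$ is given by
$\langle\Psi_\alpha,X\rangle=\alpha(X_B)$, where $X_B$ is the vector
field generated by $X\in\fg$. Its {\bf moment cone} is
$C=\R_{\geq0}\cdot\Psi_\alpha(B)$. The manifold is of {\bf Reeb type} if
$\alpha(X_B)>0$ everywhere for some $X$. In that case it is $K$-contact
\cite[Proposition~3.1]{L2}, and $C$ is the cone over a simple polytope
\cite{BG,L1}.

Let $F_1,\dots,F_N$ be the facets of $C$, write $[N]=\{1,\dots,N\}$, and
set, as in \cite{L2},
$$
\U=\Big\{I\subset[N]\ \Big|\ \bigcap_{j\in I}F_j=\{0\}\Big\}.
$$
A {\bf level set} of a point $x\in\R^I$ is a set of the form
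$\{j\in I\mid x_j=t\}$. For $I\in\U$ with largest element $v$ define
\begin{equation}\label{eqY}
Y_I=\{x\in\R^I\mid x_v=0\}\sm
\{x\in\R_{\geq0}^I\mid\text{some level set of $x$ belongs to }\U\}.
\end{equation}
This is the complement in $\R^{|I|-1}$ of a finite union of polyhedral
cones, and it does not contain the origin. It is therefore homotopy
equivalent to a nonempty compact subpolyhedron of $S^{|I|-2}$, by which
we replace it when forming suspensions and smash products.

An {\bf exponent} is a nonzero function $a:\U\to\Z_{\geq0}$. Put
\begin{equation}\label{eqE}
E_I=\Sigma^{|I|}Y_I,\qquad E^a=\bigwedge_{I\in\U}E_I^{\wedge a_I}.
\end{equation}
Note that $\Sigma E^a$ is $(\sum a_I|I|)$-connected. Finally take
commuting variables $s_I$, $I\in\U$, write $s^a=\prod s_I^{a_I}$, and
define the {\bf multiplicities} $m(a)$ by the identity of formal power
series
\begin{equation}\label{eqm}
\prod_a(1-s^a)^{m(a)}=\Delta(s):=
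\sum_{\{I_1,\dots,I_r\}}(-1)^r s_{I_1}\cdots s_{I_r}.
\end{equation}
The sum runs over all sets of pairwise disjoint members of $\U$, and the
empty set contributes $1$. For example, if $C$ is simplicial then
$\U=\{[N]\}$, $Y_{[N]}\simeq S^{N-2}$ and $\Delta=1-s_{[N]}$. The theorem
gives $\pi_k(B)=\pi_k(S^{2N-1})$, as it should for a lens space.

Here is how Theorem~\ref{thm1} relates to earlier work.\\[5pt]
\noindent
1. Lerman \cite[Theorem~1.1]{L2} proved that $\pi_1(B)$ is the quotient
of the integral lattice of $G$ by the span of the primitive normals to
the facets, and that $\pi_2(B)=\Z^{N-\dim G}$. Li \cite{Li} showed that
$\pi_1(B)$ is cyclic. Lerman's argument also identifies the higher
homotopy groups of $B$ with those of the complement of a coordinate
subspace arrangement, that is, of a moment-angle complex. For these
spaces $\pi_3$ is in \cite{BP}, and the ranks of all the homotopy groups
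are described in \cite{DS}.\\[5pt]
\noindent
2. Integral decompositions of the loop space of a moment-angle complex
are known for special simplicial complexes. These include flag complexes
and their skeleta \cite{S1,V}, two-dimensional complexes \cite{S2},
certain polyhedral joins \cite{El}, and triangulated spheres of
dimension at most three \cite{ST}. The last case covers $\dim B\leq 9$.
For an arbitrary complex the best result we know is due to Stanton and
Vylegzhanin \cite{SV}: once a finite set of primes is inverted, the loop
space is a product of spheres and loop spaces of spheres. We need
neither a hypothesis on the complex nor a localization. Indeed,
Theorem~\ref{thm1} is deduced from Theorem~\ref{thm2}, which applies to
every moment-angle complex, and hence also to the higher homotopy groups
of every quasitoric manifold.\\[5pt]
\noindent
3. Since $B$ may be a sphere, a description of all the groups $\pi_k(B)$
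can only be a reduction to standard pieces, as in the Hilton--Milnor
theorem. Spheres alone do not suffice as pieces. In Section~\ref{sec3}
we determine exactly when they do, and show that they always do for
$k\leq7$. We also give closed formulas for $\pi_4(B)$ and $\pi_5(B)$,
prove that the torsion of $H_*(\Omega_0B;\Z)$ has a finite exponent, and
recover the localized theorem of \cite{SV}.\\[5pt]
\noindent
4. The form of the answer has two sources. Backelin \cite{Ba} proved
that the Poincar\'e series of a monomial ring is rational, and Berglund
\cite{Be} gave a combinatorial formula for its denominator; \cite{SV}
explains the meaning of this for loop homology. Theorem~\ref{thm1} was
suggested by Berglund's formula and can be viewed as a version of it for
spaces. The polynomial $\Delta$ is that of Cartier and Foata \cite{CF}
for the monoid in which disjoint sets commute. The second source is the
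work of Dobrinskaya \cite{Do}, who used complements of diagonal
arrangements to model loop spaces of polyhedral products and to split
them stably. The spaces $Y_I$ are one-sided variants of those
complements.\\

\noindent
The proof goes as follows.\\

1) We replace $B$ by the complement of a coordinate arrangement and
forget one coordinate at a time. Each projection has a section, and its
homotopy fiber is the double suspension of a space of paths. This step
is standard; compare \cite{GT,El}.\\

2) The straight paths form the complement of a union of convex sets.
After two suspensions this complement splits into the complexes
$\Sigma E_I$.\\

3) Letting loops act on the straight paths, we split the whole fiber
into a wedge. By a Mayer--Vietoris argument this only has to be checked
for a single convex set. This is the main step.\\

4) The Hilton--Milnor theorem turns the wedge into a product, and a
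recursion for $\Delta$ counts the factors.

\subsection*{A note on notation}

We write $\Sigma$ for reduced suspension and $S$ for unreduced
suspension, based at one of its poles. The space $X_+$ is $X$ with a
disjoint base point, and an empty smash product is $S^0$. An infinite
product means the union of its finite subproducts. Moore loops are
understood whenever several loops are multiplied. The spaces we use
have the homotopy type of CW complexes, so we do not distinguish weak
equivalences from homotopy equivalences. For simply connected targets we
identify free and based homotopy classes. If $U\subset W$, we regard
$\C^U$ as the subspace of $\C^W$ where the other coordinates vanish. We
abbreviate $U\cup\{v\}$ to $U\cup v$.

\section{Proof of the main result, Theorem~\ref{thm1}}

Throughout this section $\U$ may be any collection of subsets of $[N]$,
each with at least two elements, which is closed under enlarging a
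subset. In other words $\U$ is the set of non-faces of an arbitrary
simplicial complex with vertex set $[N]$. Definitions
\eqref{eqY}--\eqref{eqm} make sense in this generality. For
$U\subset[N]$ let
$$
Z_U=\big\{z\in\C^U\ \big|\ \{j\mid z_j=1\}\notin\U\big\},
$$
with base point $0$. This is the complement of finitely many affine
subspaces of complex codimension at least two, so it is $2$-connected.
If $U\subset W$ then $Z_U\subset Z_W$, and the coordinate projection
retracts $Z_W$ onto $Z_U$.

The space $Z_{[N]}$ is a translate of the complement of the coordinate
subspace arrangement defined by $\U$. It is thus homotopy equivalent to
the corresponding moment-angle complex \cite{BP}. All we need from
contact geometry is the following result, which is
\cite[Lemmas~2.1 and~2.3]{L2} combined with the uniqueness theorem of
\cite{L1}.

\begin{lemma}[Lerman]\label{lem0}
Let $B$ be as in Theorem~\ref{thm1}, and let $\U$ be defined by its moment
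cone. Then $B\times\R$ is the quotient of a manifold homotopy equivalent
to $Z_{[N]}$ by a free action of a compact abelian Lie group of dimension
$N-\dim G$.
\end{lemma}

We will prove:

\begin{theorem}\label{thm2}
For every $\U$ as above the integers $m(a)$ are nonnegative, and
$$
\Omega Z_{[N]}\simeq\prod_a(\Omega\Sigma E^a)^{m(a)}.
$$
\end{theorem}

The proof rests on two lemmas. The first collects classical facts.

\begin{lemma}\label{lem1}
Let $\{V_y\}$ be a countable family of connected pointed CW complexes.
\begin{enumerate}
\item[(a)] {\rm(Hilton, Milnor, Witt)} Let $u$ range over the basic
products in the letters $y$. Let $V^u$ and $t^u$ be the corresponding
smash product of the $V_y$ and monomial in commuting variables $t_y$.
The iterated Whitehead products $\Sigma V^u\to\bigvee_y\Sigma V_y$ induce
isomorphisms
$$
\bigoplus_u\pi_k(\Sigma V^u)\cong\pi_k\Big(\bigvee_y\Sigma V_y\Big),
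$$
and $\prod_u(1-t^u)=1-\sum_y t_y$. The basic products whose letters lie
in a subfamily are a set of basic products for that subfamily.
\item[(b)] {\rm(James)} Let $M=\prod_y\Omega\Sigma V_y$ and let $E$ be a
pointed CW complex. There is an equivalence
$$
\bigvee_n\Sigma E\wedge\bigwedge_yV_y^{\wedge n_y}\longrightarrow
\Sigma E\wedge M_+,
$$
where $n$ ranges over the finitely supported families of nonnegative
integers, including $n=0$. On the summands with $n$ supported in a
subfamily it restricts to the corresponding equivalence for that
subfamily.
\end{enumerate}
\end{lemma}

The second lemma describes the effect of adding one coordinate. Fix
$v\in[N]$ and put
$$
W=\{1,\dots,v-1\},\qquad \J=\{J\subset W\mid J\cup v\in\U\}.
$$
The members of $\J$ are nonempty, $\J$ is closed under enlarging a subset
of $W$, and $\J$ contains every member of $\U$ that lies in $W$. For
$U\subset W$ let $\J_U=\{J\in\J\mid J\subset U\}$.

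Let $P_U$ be the space of paths $\omega:[0,1]\to Z_U$ with $\omega(0)=0$.
For $X\subset\C^U$ let $P_U(X)$ consist of those paths that end in $X$.
The homotopy fiber of the projection $Z_{U\cup v}\to Z_U$ is
$$
R_U=\{(\omega,\zeta)\in P_U\times\C\mid(\omega(1),\zeta)\in Z_{U\cup v}\}.
$$
The homotopy fiber of the inclusion $Z_{U\sm J}\subset Z_U$ is
$$
Q_{U,J}=P_U(Z_{U\sm J}),
$$
and it contains $\Omega Z_U$.

\begin{lemma}\label{lem2}
There are maps
$$
\varphi_{U,J}:\Sigma E_{J\cup v}\wedge(\Omega Z_U)_+\to R_U
\qquad(U\subset W,\ J\in\J_U),
$$
compatible up to homotopy with inclusions $U\subset U'$, which have the
following property. Fix $U$. Suppose that for each $J\in\J_U$ we are
given a map $M_J\to\Omega Z_U$ whose composite with
$\Omega Z_U\subset Q_{U,J}$ is an equivalence. Then the resulting map
$$
\bigvee_{J\in\J_U}\Sigma E_{J\cup v}\wedge(M_J)_+\longrightarrow R_U
$$
is an equivalence.
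\end{lemma}

We first deduce the two theorems and then return to the lemmas.

\begin{proof}[Proof of Theorem~\ref{thm2}]
For an exponent $a$ let $\supp a\subset[N]$ be the union of the sets $I$
with $a_I>0$. Let $\Delta_U$ be obtained from $\Delta$ by setting $s_I=0$
for all $I\not\subset U$.

By a {\bf basis} for $W\subset[N]$ we mean a set $\W$ together with an
exponent $a(w)$ and a map
$$
f_w:\Sigma E^{a(w)}\to Z_{\supp w}
$$
for each $w\in\W$. Here $\supp w:=\supp a(w)$ must lie in $W$, each
exponent may occur only finitely often, and for {\em every} $U\subset W$
we require:
\begin{enumerate}
\item[(i)] the maps $f_w$ induce isomorphisms
$\bigoplus_{\supp w\subset U}\pi_k(\Sigma E^{a(w)})\cong\pi_k(Z_U)$ for
all $k$;
\item[(ii)] $\prod_{\supp w\subset U}(1-s^{a(w)})=\Delta_U$.
\end{enumerate}
It is enough to find a basis for $[N]$. Indeed, by (i) the product of
the maps $\Omega f_w$ is then an equivalence, and by (ii) the exponent
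$a$ occurs exactly $m(a)$ times. The empty set is a basis for
$\emptyset$. So let $\W$ be a basis for $W=\{1,\dots,v-1\}$. We extend it
to a basis for $W\cup v$.

Order $\W$. For $U\subset W$ and $J\in\J_U$ put
$$
M_{U,J}=\prod_{\supp w\subset U,\ \supp w\cap J\neq\emptyset}
\Omega\Sigma E^{a(w)},
$$
and map this space to $\Omega Z_U$ by the ordered product of the maps
$\Omega f_w$. Since $Z_{U\sm J}$ is a retract of $Z_U$, we have
$$
\pi_k(Q_{U,J})=\pi_{k+1}(Z_U)/\pi_{k+1}(Z_{U\sm J}).
$$
Property (i) for $U$ and for $U\sm J$ now shows that
$M_{U,J}\to Q_{U,J}$ is an equivalence. Hence Lemma~\ref{lem2} applies.

Next split each $\Sigma E_{J\cup v}\wedge(M_{U,J})_+$ by
Lemma~\ref{lem1}(b). To index the summands, consider the pairs
$y=(J,n)$, where $J\in\J$ and $n$ is a finitely supported function from
$\{w\in\W\mid\supp w\cap J\neq\emptyset\}$ to $\Z_{\geq0}$. Define $a(y)$
and $U_y$ by
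$$
s^{a(y)}=s_{J\cup v}\prod_w(s^{a(w)})^{n_w},\qquad
U_y=\supp a(y)\sm\{v\}.
$$
The summand indexed by $y$ is $\Sigma E^{a(y)}$, and it is present for $U$
exactly when $U_y\subset U$. Taking $U=U_y$ we get a map
$g_y:\Sigma E^{a(y)}\to R_{U_y}$. By the compatibility statements in the
two lemmas, for every $U\subset W$ these maps give an equivalence
\begin{equation}\label{eqwedge}
\bigvee_{U_y\subset U}\Sigma E^{a(y)}\simeq R_U.
\end{equation}

Adjoin to $\W$ all basic products $u$ in the letters $y$. Let $a(u)$ be
the sum of the exponents of the letters of $u$, counted with
multiplicity. Let $f_u$ be the corresponding Whitehead product of the
maps $g_y$, formed in $R_{\supp u\sm\{v\}}$ and followed by the map to
$Z_{\supp u}$. Each exponent still occurs finitely often. All the new
supports contain $v$, so (i) and (ii) need only be checked for the sets
$U\cup v$ with $U\subset W$.

The projection $Z_{U\cup v}\to Z_U$ has a section, so
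$\pi_k(Z_{U\cup v})=\pi_k(Z_U)\oplus\pi_k(R_U)$. Thus (i) follows from
\eqref{eqwedge} and Lemma~\ref{lem1}(a). The same lemma, together with
(ii) for $U$ and $U\sm J$, gives
$$
\prod_{\supp u\subset U\cup v}(1-s^{a(u)})
=1-\sum_{U_y\subset U}s^{a(y)}
=1-\sum_{J\in\J_U}s_{J\cup v}\,\frac{\Delta_{U\sm J}}{\Delta_U},
$$
where the product is over the new elements. In a family of disjoint sets
at most one member contains $v$, so
$$
\Delta_{U\cup v}=\Delta_U-\sum_{J\in\J_U}s_{J\cup v}\,\Delta_{U\sm J}.
$$
The product above therefore equals $\Delta_{U\cup v}/\Delta_U$, which
proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $d=N-\dim G$. By Lemma~\ref{lem0} and the homotopy sequence of a
principal bundle, $\pi_2(B)=\Z^d$ and there is a map $Z_{[N]}\to B$ which
is an isomorphism on $\pi_k$ for $k\geq3$. Choose $d$ maps
$S^1\to\Omega_0B$ representing a basis of $\pi_2(B)$, and multiply them
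with $\Omega Z_{[N]}\to\Omega_0B$. The resulting map
$\bbT^d\times\Omega Z_{[N]}\to\Omega_0B$ is an isomorphism on all homotopy
groups. Now apply Theorem~\ref{thm2}. Only the exponents with
$\sum a_I|I|<k$ contribute to $\pi_k(B)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem1}]
For a finite family, (a) consists of the Hilton--Milnor theorem
\cite[XI.6]{Wh} and Witt's identity for a Hall basis of a free Lie ring
\cite{Re}. The assertion about subfamilies is immediate from the
inductive definition of basic products.

For (b), fix for each $y$ a James splitting \cite[VII.2]{Wh}
$$
\bigvee_{n\geq0}\Sigma V_y^{\wedge n}\simeq\Sigma\big((\Omega\Sigma V_y)_+\big),
$$
with the summand $n=0$ given by the constant loop. We have
$(M\times M')_+=M_+\wedge M'_+$, so we may apply these splittings to the
factors one after another, in a fixed order, each time using the
suspension coordinate of $\Sigma E$. This proves (b) for finite
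families, compatibly with subfamilies. In both parts the countable case
follows by passing to the union.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem2}]
Homology is taken with coefficients in an arbitrary field. Recall that a
map of simply connected spaces is an equivalence if it is a homology
isomorphism over every field.\\

\noindent
(1)\ {\em The fiber is a double suspension.} Let
$$
L_U=\big\{z\in\C^U\ \big|\ \{j\mid z_j=1\}\notin\J\big\}\subset Z_U.
$$
Then $R_U$ is the union of the open subsets $P_U\times(\C\sm\{1\})$ and
$P_U(L_U)\times\C$, whose intersection is $P_U(L_U)\times(\C\sm\{1\})$.
Since $P_U$ and $\C$ are contractible, $R_U$ is equivalent to the join of
$P_U(L_U)$ with a circle. Thus
$$
R_U\simeq\Sigma SP_U(L_U),
$$
naturally in $U$.\\

\noindent
(2)\ {\em Blocks.} For $\tau\in\J_U$ define a closed convex set
$A_\tau\subset\C^U$ as follows. If $\tau\in\U$, it consists of the points
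whose coordinates $z_j$, $j\in\tau$, are all equal to one and the same
number in $[\half,1]$. If $\tau\notin\U$, it consists of the points with
$z_j=\half$ for all $j\in\tau$.

A {\bf block} is the intersection of a nonempty family of the sets
$A_\tau$. Its {\bf support} $J_0\in\J_U$ is the union of the sets $\tau$
in the family. A block has the form
\begin{equation}\label{eqblock}
\beta\times\C^{U\sm J_0},
\end{equation}
where $\beta\subset[\half,1]^{J_0}$ is compact, convex and contains
$(\half,\dots,\half)$. Let $\A$ be the collection of finite unions of
blocks.

We will consider several functors $h$ of $A\in\A$, each given by the
homology of a space relative to the complement of a closed subset
depending on $A$. The closed subset will always depend on $A$ in a way
that preserves unions and intersections. So there are Mayer--Vietoris
sequences
$$
\cdots\to h(A\cup A')\to h(A)\oplus h(A')\to h(A\cap A')\to\cdots.
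$$
The same is true of direct sums of such functors tensored with fixed
graded vector spaces. We use the following principle three times:
\begin{itemize}
\item[$(*)$] A natural transformation that commutes with the
Mayer--Vietoris sequences and is an isomorphism on blocks is an
isomorphism on all of $\A$.
\end{itemize}
This follows from the five lemma by induction on the number of blocks,
because a union of $r$ blocks meets another block in a union of $r$
blocks.\\

\noindent
(3)\ {\em Replacing $L_U$.} Let
$$
X_U=\C^U\sm\bigcup_{\tau\in\J_U}A_\tau
=\{z\in\C^U\mid 2z\in L_U,\ \lambda z\in Z_U\text{ for }1\leq\lambda\leq2\}.
$$
Note that $X_U=X_W\cap\C^U$. We claim that the map $X_U\to L_U$,
$z\mapsto2z$, is a homology isomorphism.

For $A\in\A$ let $A^\circ$ be the set of points that land in $A$ when
every coordinate different from $\half$ is replaced by $0$. The operation
$A\mapsto A^\circ$ preserves unions and intersections. It sends the block
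\eqref{eqblock} to $\{(\half,\dots,\half)\}\times\C^{U\sm J_0}$, so
$A^\circ$ is always a closed subset of $A$. The map
$$
H_*(\C^U,\C^U\sm A)\to H_*(\C^U,\C^U\sm A^\circ)
$$
is an isomorphism for blocks, since $\beta$ is compact and convex. By
$(*)$ it is an isomorphism for $A=\bigcup A_\tau$. For this $A$ we have
$\C^U\sm A^\circ=\half L_U$, and the claim follows.

Prolonging a path that ends at $z$ by the segment from $z$ to $2z$ gives
a map $P_U(X_U)\to P_U(L_U)$. It is a map of fibrations over
$X_U\to L_U$ and an equivalence on fibers. Both fibrations are pulled
back from the simply connected space $Z_U$, so their Serre spectral
sequences have constant coefficients. Hence the map is a homology
isomorphism. Together with (1) this gives an equivalence
\begin{equation}\label{eqR}
\Sigma SP_U(X_U)\simeq R_U,
\end{equation}
natural in $U$ up to homotopy.\\

\noindent
(4)\ {\em Splitting the homology of straight paths.} Let
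$O=\{z\in\C\mid\operatorname{Re}z<1\}$ and $\Lambda=[\half,1)$. Then
$\Lambda$ is closed in $O$, and $O^U$ is a convex subset of $Z_U$
containing $0$. For $A\in\A$ and $J\in\J_U$ put
$$
A^J=(A\cap\Lambda^J)\times O^{U\sm J},
$$
where the intersection is formed using $\Lambda^J\subset\C^J\subset\C^U$.
The operation $A\mapsto A^J$ preserves unions and intersections. For the
block \eqref{eqblock} the set $A^J$ is empty unless $J\supset J_0$, and
in that case
\begin{equation}\label{eqAJ}
A^J=(\beta\cap O^{J_0})\times\Lambda^{J\sm J_0}\times O^{U\sm J}.
\end{equation}
In particular $A^J$ is always closed in $O^U$ and contained in $A$. Define
$$
h(A)=H_*(O^U,O^U\sm A),\qquad h_J(A)=H_*(O^U,O^U\sm A^J).
$$
The inclusions of pairs induce a map
\begin{equation}\label{eqrho}
\rho=(\rho_J):h(A)\longrightarrow\bigoplus_{J\in\J_U}h_J(A).
\end{equation}

We claim that $\rho$ is an isomorphism. By $(*)$ we may assume that $A$
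is a block with support $J_0$. Then $A^{J_0}=A\cap O^U$, so $\rho_{J_0}$
is the identity. If $J\not\supset J_0$, then $A^J$ is empty and
$h_J(A)=0$. If $J\supsetneq J_0$, then \eqref{eqAJ} has a factor
$\Lambda$. The set $O\sm\Lambda$ is star-shaped about $0$, so
$H_*(O,O\sm\Lambda)=0$, and $h_J(A)=0$ by the K\"unneth formula. This
proves the claim.\\

\noindent
(5)\ {\em Letting loops act.} Define
$$
\kappa:O^U\times\Omega Z_U\to P_U
$$
by letting $\kappa(z,\ell)$ be the loop $\ell$ followed by the segment
from $0$ to $z$. Suppose that maps $M_J\to\Omega Z_U$ are given as in the
lemma. Composing $\rho^{-1}$, the cross product and $\kappa_*$, we get
$$
\Theta_A:\bigoplus_{J\in\J_U}h_J(A)\otimes H_*(M_J)\longrightarrow
H_*\big(P_U,P_U(\C^U\sm A)\big).
$$
Each of these three operations commutes with the Mayer--Vietoris
sequences. We claim that $\Theta_A$ is an isomorphism for all $A\in\A$.

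By $(*)$ we may again assume that $A$ is the block \eqref{eqblock}. By
(4) only the summand $J=J_0$ can be nonzero, and the inclusion
$O^{J_0}\subset O^U$ identifies it with
$$
H_*(O^{J_0},O^{J_0}\sm\beta)\otimes H_*(M_{J_0}).
$$
Suppose that a point $z\in A_\tau$ has $z_j=1$ for some $j\in\tau$. Then
$\tau\in\U$ and $z_i=1$ for all $i\in\tau$, so $z\notin Z_U$. It follows
that the closed subset $A\cap Z_U$ of $Z_U$ lies in the open subset
$O^{J_0}\times Z_{U\sm J_0}$ of $Z_U$. By excision the target of
$\Theta_A$ is
$$
H_*\big(P_U(O^{J_0}\times Z_{U\sm J_0}),\
P_U((O^{J_0}\sm\beta)\times Z_{U\sm J_0})\big).
$$
Consider the map
$$
O^{J_0}\times Q_{U,J_0}\to P_U(O^{J_0}\times Z_{U\sm J_0})
$$
that sends $(z,\omega)$ to $\omega$ followed by the segment from
$\omega(1)$ to $\omega(1)+z$. It is a fiber homotopy equivalence over
$O^{J_0}\times Z_{U\sm J_0}$; an inverse is obtained by appending the
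reversed segment. So it identifies the target of $\Theta_A$ with
$$
H_*(O^{J_0},O^{J_0}\sm\beta)\otimes H_*(Q_{U,J_0}).
$$
On $O^{J_0}\times\Omega Z_U$ this map agrees with $\kappa$. Hence
$\Theta_A$ is the identity tensored with
$H_*(M_{J_0})\to H_*(Q_{U,J_0})$. The latter is an isomorphism by
hypothesis, and the claim is proved.\\

\noindent
(6)\ {\em Identifying the summands.} From now on
$A=\bigcup_{\tau\in\J_U}A_\tau$. Put
$$
D_U=O^U\sm A=O^U\cap X_U,\qquad \widehat D_J=O^J\sm(A\cap\Lambda^J).
$$
The space $\widehat D_J$ does not depend on $U\supset J$. Since $O^U$,
$O^J$ and $P_U$ are contractible,
$$
h(A)=\tilde H_*(SD_U),\qquad h_J(A)=\tilde H_*(S\widehat D_J),
$$
and the target of $\Theta_A$ is $\tilde H_*(SP_U(X_U))$. The map $\rho_J$
is induced by the coordinate projection $D_U\to\widehat D_J$.

A point $x\in\Lambda^J$ lies in $A$ exactly when one of two things
happens: either $\{j\mid x_j=\half\}\cup v\in\U$, or
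$\{j\mid x_j=t\}\in\U$ for some $t>\half$. Apply to the real part of each
coordinate an increasing homeomorphism $(-\infty,1)\to\R$ that sends
$\half$ to $0$. Comparing with \eqref{eqY}, we see that this identifies
$\widehat D_J$ with the union of open sets
$$
(Y_{J\cup v}\times\R^J)\cup(\R^J\times(\R^J\sm\{0\}))\subset\R^J\times\R^J.
$$
This union is equivalent to the join
$Y_{J\cup v}*S^{|J|-1}\simeq\Sigma^{|J|}Y_{J\cup v}$. Therefore
\begin{equation}\label{eqD}
\Sigma S\widehat D_J\simeq\Sigma E_{J\cup v}.
\end{equation}

\noindent
(7)\ {\em Realizing $\rho^{-1}$ by maps.} Fix $J\in\J$. Adding the doubly
suspended projections gives a map
$$
\Sigma SD_J\longrightarrow\bigvee_{J'\in\J_J}\Sigma S\widehat D_{J'}.
$$
By (4) with $U=J$ this is a homology isomorphism of simply connected
spaces, hence an equivalence. Let
$\iota_J:\Sigma S\widehat D_J\to\Sigma SD_J$ be the restriction of a
homotopy inverse to the summand $J'=J$.

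Now let $U\supset J$ and $J'\in\J_U$, and consider the composite
$$
\Sigma S\widehat D_J\xrightarrow{\ \iota_J\ }\Sigma SD_J\longrightarrow
\Sigma SD_U\longrightarrow\Sigma S\widehat D_{J'}.
$$
By construction it induces the identity in reduced homology if $J'=J$,
and zero if $J'\subsetneq J$. It also induces zero if $J'\not\subset J$,
because then $O^J$ is disjoint from $A^{J'}$. Thus for every $U\supset J$
the map $\Sigma S\widehat D_J\to\Sigma SD_U$ induces the restriction of
$\rho^{-1}$ to $h_J(A)$, with degrees shifted by one.\\

\noindent
(8)\ {\em Conclusion.} The map $\kappa$ sends $D_U\times\Omega Z_U$ to
$P_U(X_U)$. It therefore induces a map
$SD_U\wedge(\Omega Z_U)_+\to SP_U(X_U)$. Using \eqref{eqD} and
\eqref{eqR}, define $\varphi_{U,J}$ to be the composite
$$
\Sigma S\widehat D_J\wedge(\Omega Z_U)_+\xrightarrow{\ \iota_J\wedge1\ }
\Sigma SD_U\wedge(\Omega Z_U)_+\xrightarrow{\ \kappa\ }
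\Sigma SP_U(X_U)\simeq R_U.
$$
Neither $\iota_J$ nor \eqref{eqD} depends on $U$, while $\kappa$ and
\eqref{eqR} are natural in $U$. So the maps $\varphi_{U,J}$ are compatible
with inclusions. By (6) and (7), the map
$\bigvee_J\Sigma E_{J\cup v}\wedge(M_J)_+\to R_U$ induces $\Theta_A$ in
reduced homology, with degrees shifted by one. By (5) this is an
isomorphism over every field. Both spaces are simply connected, so the
map is an equivalence.
\end{proof}

\section{Low degrees, spheres and torsion}\label{sec3}

In this section $B$ is as in Theorem~\ref{thm1}. We first make the
answer numerical in low degrees. Put
$$
b_I(t)=t^{|I|}\sum_i\rank\tilde H_i(Y_I;\Z)\,t^i,
$$
and define integers $d_n$ by substituting $s_I=b_I(t)$ in $\Delta$:
\begin{equation}\label{eqd}
\prod_{n\geq3}(1-t^{n-1})^{d_n}=\Delta(b(t)).
\end{equation}

Let $\Gamma$ be the graph on $[N]$ in which $i$ and $j$ are adjacent when
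$F_i\cap F_j=\{0\}$. For $I\subset[N]$ let $c(I)$ be the number of acyclic
orientations of the induced subgraph $\Gamma_I$ whose only source is
$\max I$, and let $c_n=\sum_{|I|=n}c(I)$. Thus $c_2$ is the number of
edges, and $c_3$ is the number of induced paths with two edges plus twice
the number of triangles. Let $r$ be the number of unordered pairs of
edges that share a vertex. Let $h$ be the number of minimal members of
$\U$ with three elements.

\begin{proposition}\label{low}
For $3\leq k\leq7$ we have
$\pi_k(B)\cong\bigoplus_{n=3}^k\pi_k(S^n)^{\oplus d_n}$. Moreover
\begin{align*}
\pi_3(B)&\cong\Z^{c_2},\\
\pi_4(B)&\cong\Z^{c_3}\oplus(\Z/2)^{c_2},\\
\pi_5(B)&\cong\Z^{c_4+h+r}\oplus(\Z/2)^{c_2+c_3}.
\end{align*}
\end{proposition}

\begin{proof}
The space $\Sigma Y_I$ is a wedge of circles and of the suspensions of
the components of $Y_I$. If $|I|\leq5$, each component is a subpolyhedron
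of $S^3$. By Alexander duality it is either $S^3$ or has free reduced
homology concentrated in degrees $1$ and $2$. In both cases its
suspension is a wedge of spheres. If $|I|\geq6$, then $E_I$ is a wedge of
copies of $S^{|I|}$ and of an $|I|$-connected complex.

So in all cases $E_I$ is the wedge of a $6$-connected complex and a wedge
of spheres $E_I'$. The reduced Poincar\'e polynomial of $E_I'$ is
congruent to $b_I$ modulo $t^7$. The inclusion
$\Sigma(E')^a\to\Sigma E^a$ is $7$-connected and has a left inverse, so it
is an isomorphism on $\pi_k$ for $k\leq7$. Apply Lemma~\ref{lem1}(a) to
each wedge of spheres $\Sigma(E')^a$. By Witt's identity and \eqref{eqm},
the total number of spheres $S^n$ obtained is $d_n$ for $n\leq7$. This
proves the first assertion.

Next we show that $\rank\tilde H_0(Y_I)=c(I)$. Minimal members of $\U$
with at least three elements remove sets of codimension at least two in
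\eqref{eqY}, so they do not affect the number of components. If we
ignore them, $Y_I$ becomes the union of the connected open set
$\{x\mid x_j<0\text{ for some }j\}$ and the chambers of the arrangement
of hyperplanes $x_i=x_j$, where $ij$ runs over the edges of $\Gamma_I$.
Directing each edge towards the larger coordinate identifies the chambers
with the acyclic orientations. A chamber misses the first set exactly
when $\max I$ is the only source. This gives the formula. Note also that
$c(I)=0$ if $|I|\geq2$ and $I\notin\U$.

If $|I|=3$, then $H_1(Y_I)\neq0$ exactly when only the origin is removed
in \eqref{eqY}, that is, when $I$ is minimal in $\U$. In that case
$Y_I\simeq S^1$. There are $\binom{c_2}{2}-r$ pairs of disjoint edges, so
$$
\Delta(b(t))\equiv1-c_2t^2-c_3t^3
+\Big(\binom{c_2}{2}-r-c_4-h\Big)t^4\pmod{t^5}.
$$
By \eqref{eqd}, $d_3=c_2$, $d_4=c_3$ and $d_5=c_4+h+r$. It remains to
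recall that $\pi_4(S^3)$, $\pi_5(S^3)$ and $\pi_5(S^4)$ have order two.
\end{proof}

For the cone over a pentagon, for instance, $\Gamma$ is a $5$-cycle. Then
$c_2=c_3=c_4=r=5$ and $h=0$, so $\pi_5(B)\cong\Z^{10}\oplus(\Z/2)^{10}$.

In all degrees, the following properties of the loop space are decided
by the finitely many spaces $Y_I$. The statements and proofs apply
equally to $\Omega Z_{[N]}$ for an arbitrary $\U$.

\begin{proposition}\label{high}
\mbox{}
\begin{enumerate}
\item[(a)] The space $\Omega_0B$ is equivalent to a product of spheres and
loop spaces of spheres if and only if $\Sigma E_I$ is equivalent to a
(possibly empty) wedge of spheres for every $I\in\U$.
\item[(b)] The torsion subgroup of $H_*(\Omega_0B;\Z)$ has a finite
exponent. It equals the exponent of the torsion subgroup of
$\bigoplus_{I\in\U}H_*(Y_I;\Z)$.
\item[(c)] After inverting $2$ and the primes $p\leq N/2$, the space
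$\Omega_0B$ is a product of circles and of loop spaces of spheres and of
Moore spaces. If the primes dividing the exponent in {\rm(b)} are
inverted as well, no Moore spaces are needed.
\end{enumerate}
\end{proposition}

\begin{proof}
The coefficient of $s_I$ in $\Delta$ is $-1$, so $\Omega\Sigma E_I$ is a
factor of $\Omega_0B$. By Theorem~\ref{thm1} and the James splitting,
$\Sigma\Omega_0B$ is a wedge of spheres and of iterated suspensions of the
complexes $E^a$, and every $\Sigma E_I$ occurs in this wedge. Part (b) now
follows from the K\"unneth formula.

If $\Omega_0B$ is a product as in (a), its suspension is a wedge of
spheres. The simply connected retract $\Sigma E_I$ then has free homology
and a surjective Hurewicz map, so it is a wedge of spheres. Conversely,
if every $\Sigma E_I$ is a wedge of spheres then so is every $\Sigma E^a$,
and Lemma~\ref{lem1}(a) applies.

For (c), localize as stated. The stable stems of positive degree less
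than $2p-3$ have no $p$-torsion. Every remaining prime satisfies
$2p\geq N+1$, so the localized stems vanish in degrees $1,\dots,N-3$. The
complex $\Sigma E_I$ is $|I|$-connected and has dimension at most
$2|I|-1$. By the Freudenthal theorem and the Atiyah--Hirzebruch spectral
sequence, its Hurewicz map is bijective in degrees at most $2|I|-2$. It
is surjective in degree $2|I|-1$, where the homology is free. Hence each
cyclic summand of the homology is realized by a map from a sphere or a
Moore space, and $\Sigma E_I$ is a wedge of such spaces.

A smash product of two simply connected odd primary Moore spaces is a
wedge of Moore spaces \cite{Ne}. So every $\Sigma E^a$ is a wedge of
spheres and Moore spaces. Applying Lemma~\ref{lem1}(a) repeatedly gives
the product in (c). The process converges because the connectivity of the
wedges that remain to be split increases at each stage. The last
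assertion follows from (b).
\end{proof}

The last assertion of (c) recovers the theorem of Stanton and Vylegzhanin
\cite{SV} quoted in the introduction.

Finally, the condition in (a) does fail for some contact toric manifolds.
Label six facets of the standard $6$-simplex by the vertices of the
six-vertex triangulation of $\R P^2$. Blow up, one after another, the ten
faces that correspond to the missing triangles, and rescale to get an
integral Delzant polytope. The cone over this polytope is good in the
sense of \cite{L1}, so it is the moment cone of a $13$-dimensional contact
toric manifold $B$ of Reeb type. The retract $Z_{\{1,\dots,6\}}$ of
$Z_{[N]}$ is equivalent to the moment-angle complex of the triangulation,
which is a wedge of spheres and $\Sigma^7\R P^2$ \cite{GPTW}. Hence
$H_*(\Omega_0B;\Z)$ has $2$-torsion, and the complexes $E^a$ in
Theorem~\ref{thm1} cannot be replaced by spheres.

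\begin{thebibliography}{GPTW}

\bibitem[Ba]{Ba} J. Backelin, {\em Les anneaux locaux \`a relations
monomiales ont des s\'eries de Poincar\'e--Betti rationnelles}, C. R.
Acad. Sci. Paris S\'er. I Math. {\bf 295} (1982), 607--610.

\bibitem[Be]{Be} A. Berglund, {\em Poincar\'e series of monomial rings},
J. Algebra {\bf 295} (2006), 211--230.

\bibitem[BG]{BG} C. P. Boyer and K. Galicki, {\em A note on toric contact
geometry}, J. Geom. Phys. {\bf 35} (2000), 288--298.

\bibitem[BP]{BP} V. M. Buchstaber and T. E. Panov, {\em Toric Topology},
Math. Surveys Monogr. {\bf 204}, Amer. Math. Soc., 2015.

\bibitem[CF]{CF} P. Cartier and D. Foata, {\em Probl\`emes combinatoires
de commutation et r\'earrangements}, Lecture Notes in Math. {\bf 85},
Springer, 1969.

\bibitem[DS]{DS} G. Denham and A. I. Suciu, {\em Moment-angle complexes,
monomial ideals, and Massey products}, Pure Appl. Math. Q. {\bf 3}
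(2007), 25--60.

\bibitem[Do]{Do} N. Dobrinskaya, {\em Loops on polyhedral products and
diagonal arrangements}, arXiv:0901.2871.

\bibitem[El]{El} B. Eldridge, {\em Loop spaces of polyhedral products
associated with the polyhedral join product}, arXiv:2410.19676.

\bibitem[GPTW]{GPTW} J. Grbi\'c, T. Panov, S. Theriault and J. Wu, {\em The
homotopy types of moment-angle complexes for flag complexes}, Trans.
Amer. Math. Soc. {\bf 368} (2016), 6663--6682.

\bibitem[GT]{GT} J. Grbi\'c and S. Theriault, {\em The homotopy type of the
complement of a coordinate subspace arrangement}, Topology {\bf 46}
(2007), 357--396.

\bibitem[L1]{L1} E. Lerman, {\em Contact toric manifolds}, J. Symplectic
Geom. {\bf 1} (2003), 785--828.

\bibitem[L2]{L2} E. Lerman, {\em Homotopy groups of $K$-contact toric
manifolds}, Trans. Amer. Math. Soc. {\bf 356} (2004), 4075--4083;
arXiv:math/0204064.

\bibitem[Li]{Li} H. Li, {\em The fundamental groups of contact toric
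manifolds}, arXiv:1703.07277.

\bibitem[Ne]{Ne} J. Neisendorfer, {\em Primary homotopy theory}, Mem. Amer.
Math. Soc. {\bf 25} (1980), no.~232.

\bibitem[Re]{Re} C. Reutenauer, {\em Free Lie Algebras}, Oxford Univ.
Press, 1993.

\bibitem[S1]{S1} L. Stanton, {\em Loop space decompositions of moment-angle
complexes associated to flag complexes}, arXiv:2306.12814.

\bibitem[S2]{S2} L. Stanton, {\em Loop space decompositions of moment-angle
complexes associated to two dimensional simplicial complexes},
arXiv:2407.10781.

\bibitem[ST]{ST} L. Stanton and S. Theriault, {\em Polyhedral products
associated to pseudomanifolds}, arXiv:2412.04116.

\bibitem[SV]{SV} L. Stanton and F. Vylegzhanin, {\em Anick's conjecture for
polyhedral products}, arXiv:2506.15573.

\bibitem[V]{V} F. Vylegzhanin, {\em Loop homology of moment-angle complexes
in the flag case}, Algebr. Geom. Topol. {\bf 25} (2025).

\bibitem[Wh]{Wh} G. W. Whitehead, {\em Elements of Homotopy Theory}, Grad.
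Texts in Math. {\bf 61}, Springer, 1978.

\end{thebibliography}

\end{document}
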